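\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\res}{Res}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Yt}{\widetilde{\mathcal Y}}
\newcommand{\Lt}{\widetilde L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bQ}{\boldsymbol Q}
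\newcommand{\ba}{\boldsymbol a}
\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fredholm determinants for isomonodromic tau functions on a torus with arbitrary poles and arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Monte, Desiraju and Gavrylenko expressed the isomonodromic tau function of a Fuchsian system on a torus, with generic monodromy, through a Fredholm determinant. We remove both hypotheses. The poles may have any order and any formal type, and the monodromy data are arbitrary. The proof rests on the torus analogue of the Widom constant, for which we establish the generic solvability and the theta factorization that they conjectured, together with a variational formula. We also give a second formula, a regularized determinant whose kernel is written directly in terms of the monodromy data. It extends to Riemann surfaces of every genus.
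\end{abstract}

\section{Introduction}

The tau function of Jimbo, Miwa and Ueno \cite{JMU} generates the Hamiltonians of a monodromy preserving deformation. A determinant formula computes this function, which is defined by a nonlinear flow, from linear data. On the sphere such formulas go back to Malgrange and Palmer \cite{Mal,Pal90,Pal99}. Gavrylenko and Lisovyy \cite{GL} made them explicit by gluing three-point problems, and with Cafasso \cite{CGL} they identified the result with Widom's constant \cite{Wid}.

Genus one was treated by Del Monte, Desiraju and Gavrylenko \cite{DDG}. For a Fuchsian system with generic monodromy, they showed that the tau function is a Fredholm determinant of Plemelj operators divided by a product of theta functions. They later studied its dependence on the monodromy data \cite{DDG2} and its modular transformations \cite{DDG3}. These works assume simple poles. They also need a Fuchsian three-point system with prescribed monodromy on every trinion, and such a system may not exist \cite{AB}. Irregular singularities in positive genus are posed as an open problem in \cite[Section 6]{DDG}. In \cite[Section 5]{DDG} a torus Widom constant is attached to a general jump on the A-cycle. It is conjectured there that the Riemann--Hilbert problem is solvable for generic jump and that the zeros of this constant are the moduli of the resulting bundle, and a variational formula is asked for.

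In this paper we prove these conjectures, find the variational formula, and deduce the determinant representation for all poles and all monodromy data. We then construct a second determinant, which requires the solution of no auxiliary problem.

Several of our tools are borrowed. The relation between loops, bundles on an elliptic curve and theta functions goes back to Looijenga; see \cite{EFK,BG}. Our second determinant is a concrete form of Quillen's \cite{Qui}, with a prefactor of Polyakov--Wiegmann type \cite{PW}. Tau functions were viewed as determinants of Cauchy--Riemann operators in \cite{Pal90,MSW}, and smooth representatives of Stokes data were used in \cite{Boa}. Variational formulas related to ours were found by Bertola, Grava and Orsatti \cite{BGO} for nilpotent $\db$-problems in the plane, and by Bertola and Ruzza \cite{BR} for integrable kernels on contours in a compact Riemann surface.

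\subsection*{Overview of the results}

Let $X=\C/(\Z+\tau\Z)$, and let $z_1,\dots,z_n$ be distinct points with $0<\Im z_k<\Im\tau$. A prime denotes $\partial_z$. We consider an $N\times N$ system $\Y'=\Y L$, where $L$ is meromorphic with poles of any order at the $z_k$, and where for $z$ near the real axis
\begin{equation}\label{eq:system}
\Y(z+1)=M_A\Y(z),\qquad \Y(z+\tau)=M_B\Y(z)e^{2\pi i\bQ}.
\end{equation}
The matrix $\bQ$ need not be diagonalizable. Its eigenvalues are $Q_1,\dots,Q_N$.

Put $\xi=z-z_k$. By the Hukuhara--Turrittin theorem (see \cite{BJL}), a punctured disc around $z_k$ is covered by sectors $\Sigma_j$ on which
\begin{equation}\label{eq:local}
\Y=C_{k,j}\,e^{\Theta_k(\xi)}h_k(\xi)F_{k,j}(\xi),\qquad F_{k,j}\sim\widehat F_k\in GL_N(\C[[\xi]]).
\end{equation}
Here $C_{k,j}$ is constant, and $\Theta_k$ is a diagonal matrix of polynomials, without constant term, in a root of $1/\xi$. The factor $h_k$ is a matrix power $\xi^{R_k}$ times an invertible meromorphic matrix, and $T_k:=h_k^{-1}\Theta_kh_k$ is single-valued.

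The times are $t=(\tau,z_1,\dots,z_n,\bs t_1,\dots,\bs t_n)$, where $\bs t_k$ are any parameters on which the coefficients of $\Theta_k$ depend holomorphically. An \emph{isomonodromic family} is a holomorphic family $(\Y,\bQ)$, defined near some $t^0$, in which the monodromy matrices, the $C_{k,j}$ and the $h_k(\xi)$ are independent of $t$, and the expansions \eqref{eq:local} are uniform in $t$. This includes the Schlesinger and Jimbo--Miwa--Ueno flows, and it allows ramification and resonance. The tau function is defined by $d\log\T_H=\omega$, where
\begin{equation}\label{eq:omega}
\omega=\frac{d\tau}{4\pi i}\int_0^1\tr L^2\,dz+\sum_{k=1}^n\frac{dz_k}{2}\res_{z_k}\tr L^2-\sum_{k=1}^n\res_{z_k}\tr\big(\widehat F_k^{-1}\,dT_k\,\widehat F_k\,L\big),
\end{equation}
and $dT_k$ is taken at fixed $\xi$. The first two terms are the Hamiltonians of \cite{DDG}, and the last is the form of \cite{JMU}. The closedness of $\omega$ is part of Theorem \ref{thm:elem} below.

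Our first result uses a pants decomposition along A-cycles. As in \cite{DDG}, this requires $\Im z_1<\dots<\Im z_n$. Continue $\Y$ upwards along the B-cycle. On a horizontal circle just below $z_k$, choose a constant matrix $\ba_k$ with
\begin{equation}\label{eq:ak}
\Y(z+1)=e^{2\pi i\ba_k}\Y(z),\qquad \tr\ba_k=\frac1{2\pi i}\oint\tr L\,dz,
\end{equation}
and put $\ba_{n+1}=M_B\ba_1M_B^{-1}$. The trace condition always holds modulo $\Z$. If Jordan blocks prevent it from holding exactly, we first replace $\Y$ by $\Y\oplus1$. This leaves $\omega$ unchanged and gives each $\ba_k$ a free integer entry. Finally, with $q=e^{2\pi i\tau}$, let
\[
\vartheta(u)=\prod_{m\ge0}(1-e^{2\pi iu}q^m)\prod_{m\ge1}(1-e^{-2\pi iu}q^m)=-ie^{i\pi u-i\pi\tau/6}\,\frac{\theta_1(u)}{\eta(\tau)}.
\]

\begin{theorem}\label{thm:main}
For every isomonodromic family with $\Im z_1<\dots<\Im z_n$, all $\rho\in\C$ and all $t$ near $t^0$,
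\begin{equation}\label{eq:main}
\T_H\prod_{i=1}^N\vartheta(\rho-Q_i)=\Upsilon\,\det[\I-K]\;e^{i\pi\tau\tr\ba_1^2}\prod_{k=1}^n\widetilde\T_k(\bs t_k)\,e^{-i\pi z_k(\tr\ba_{k+1}^2-\tr\ba_k^2)},
\end{equation}
where $\Upsilon\neq0$ is independent of $t$ and $\rho$. The operator $K$, given by \eqref{eq:K} and \eqref{eq:jumps}, is a trace class operator on $2n$ circles. It is built from the solutions of $n$ rational systems on the sphere, which always exist. The $k$-th system has the singularity \eqref{eq:local} and two regular singular points. Its tau function in the times $\bs t_k$ is $\widetilde\T_k$, so that $\widetilde\T_k=1$ if $\Theta_k=0$.
\end{theorem}

For simple poles and generic monodromy, \eqref{eq:main} is the formula of \cite[Theorem 2]{DDG}.\footnote{In \cite{DDG} the traces of the residues need not sum to zero. This amounts to multiplying $\Y$ by a power of $\theta_1(z-z_1)$, a scalar factor that we do not carry.} Bundles of nonzero degree are treated in Corollary \ref{cor:degree}.

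Theorem \ref{thm:main} follows from a statement about arbitrary jumps. Let $\cC$ be a finite union of horizontal circles in the part $0\le\Im z<\Im\tau$ of $\C/\Z$, oriented from left to right and including $\cC_0=\mathbb R/\Z$. A smooth map $J:\cC\to GL_N(\C)$ is \emph{factorized} if $J=Y_-^{-1}Y_+$, where on each circle $Y_+$ extends holomorphically and invertibly to the half-cylinder below, and $Y_-$ to the half-cylinder above, the points $\mp i\infty$ included. The Riemann--Hilbert problem asks for a constant matrix $\bQ$ and a function $\Psi$ on $\C/\Z$, holomorphic and invertible off $\cC+\tau\Z$, such that
\begin{equation}\label{eq:RHP}
\Psi_+=J\Psi_-\ \text{ on }\cC,\qquad \Psi(z+\tau)=\Psi(z)e^{2\pi i\bQ}.
\end{equation}
Here $\Psi_+$ and $\Psi_-$ are the boundary values from below and from above, assumed smooth and invertible. Let $\nu$ be the winding number of $\det\Psi_+$ on $\cC_0$, and let $\T[\rho,J]$ be the torus Widom constant (Definition \ref{def:widom}).

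\begin{theorem}\label{thm:widom}
\begin{enumerate}
\item[(i)] For a factorized jump, \eqref{eq:RHP} is solvable if and only if $\T[\,\cdot\,,J]\not\equiv0$. For every solution there is a constant $\T_0\ne0$ such that
\begin{equation}\label{eq:fact}
\T[\rho,J]=\T_0\,e^{i\pi\nu(\tau-2\rho)}\prod_{i=1}^N\vartheta(\rho-Q_i).
\end{equation}
\item[(ii)] Along every smooth family of solutions with factorized jumps,
\begin{equation}\label{eq:widom}
d\log\T_0=-\frac1{2\pi i}\int_{\cC}\tr\Big[J^{-1}dJ\,\big(\Psi_-'\Psi_-^{-1}+Y_+^{-1}Y_+'\big)\Big]dz+\frac{d\tau}{4\pi i}\int_{\cC_0}\tr\big(\Psi_+'\Psi_+^{-1}\big)^2dz.
\end{equation}
\item[(iii)] Let $\cC=\cC_0$. For $J$ in an open dense subset of $C^\infty(\cC_0,SL_N(\C))$, the jump is factorized and \eqref{eq:RHP} has a solution with $\nu=0$ and with $\bQ$ diagonal and traceless.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) prove the conjectures of \cite[Section 5]{DDG}, and part (ii) is the variational formula.

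The kernel in Theorem \ref{thm:main} is only as explicit as the solutions on the sphere, which are in general unknown already for simple poles when $N\ge3$. Our third result does without them. In Definition \ref{def:Phi} we replace $\Y$ by a smooth function $\Phi$, obtained by interpolating the monodromy data with cutoff functions. We then use the kernel
\begin{equation}\label{eq:elemkernel}
\cK(z,w)=\frac1\pi\,\phi(-\rho,z-w)\,(\Phi^{-1}\db\Phi)(w),\qquad \phi(u,z)=\frac{\theta_1(z+u)\,\theta_1'(0)}{\theta_1(z)\,\theta_1(u)},
\end{equation}
with respect to area measure on $X$. The symbol $\Det$ denotes the Fredholm determinant with its first two traces taken as principal values, and $S$ is the integral \eqref{eq:S}.

\begin{theorem}\label{thm:elem}
For every isomonodromic family, with poles in any position, $\omega$ is closed and
\begin{equation}\label{eq:elem}
\T_H\prod_{i=1}^N\frac{\theta_1(\rho-Q_i)}{\theta_1(\rho)}=\Upsilon\,e^{2\pi i\nu\rho}\,\cZ,\qquad \cZ:=e^{S}\Det[\I+\cK].
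\end{equation}
Here $\rho\notin\Z+\tau\Z$, the integer $\nu$ is the winding number of $\det(\Phi^{-1}\Y)$ on $\cC_0$, and $\Upsilon\ne0$ is independent of $t$ and $\rho$. The function $\cZ$ is holomorphic at all times at which $\Phi$ is defined. It vanishes identically in $\rho$ exactly when no system \eqref{eq:system}, \eqref{eq:local} has the given monodromy data.
\end{theorem}

\subsection*{Outline of the paper}

Section \ref{sec:RHP} treats arbitrary jumps and proves Theorem \ref{thm:widom}. In Section \ref{sec:iso} we construct the local solutions, prove Theorem \ref{thm:main} and pass to nonzero degree. Section \ref{sec:elem} proves Theorem \ref{thm:elem} and its version in arbitrary genus, Theorem \ref{thm:genus}. Throughout, $\tr$ is the matrix trace, $\Tr$ is the operator trace, and $\delta$ is a derivative along a curve of parameters.

\section{The Riemann--Hilbert problem on the torus with arbitrary jump}\label{sec:RHP}

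\subsection{Plemelj operators and the Widom constant}

Number the circles $\cC_0,\dots,\cC_{p-1}$ from bottom to top, and let $\cH=L^2(\cC)\otimes\C^N$. Let $\Pi_-$ and $\Pi_+$ be the projectors onto the subspaces $\cH_-$ and $\cH_+$ spanned, on each circle, by the modes $e^{2\pi imz}$ with $m\ge1$ and $m\le0$ respectively. The operator $\nabla^{-1}$ continues a Fourier mode analytically from $\cC_{l-1}$ to $\cC_l$, and sends a mode $f$ on $\cC_{p-1}$ to $e^{-2\pi i\rho}f(z+\tau)$ on $\cC_0$. Its inverse is $\nabla$. The singular values of $\nabla^{-1}\Pi_-$ and $\nabla\Pi_+$ decay exponentially.

\begin{definition}\label{def:widom}
For a smooth jump $J$ we put $\T[\rho,J]=\det\mc M$, where
\[
\mc M=\begin{pmatrix}\I-\nabla^{-1}\Pi_-J^{-1}&\Pi_-J\\ \Pi_+J^{-1}&\I-\nabla\Pi_+J\end{pmatrix}\quad\text{on }\cH_-\oplus\cH_+.
\]
\end{definition}

For $p=1$ this is the definition in \cite[Section 5]{DDG}. The off-diagonal blocks have smooth kernels, so $\mc M-\I$ is trace class. If $J$ is factorized, then $\mc U=Y_-\Pi_-+Y_+\Pi_+$ is invertible, and $\mc U\mc M\,\mc U^{-1}=\I-K$ with the Plemelj operator
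\begin{equation}\label{eq:K}
K=\begin{pmatrix}Y_-\nabla^{-1}\Pi_-Y_+^{-1}&-Y_-\Pi_-Y_-^{-1}\\ -Y_+\Pi_+Y_+^{-1}&Y_+\nabla\Pi_+Y_-^{-1}\end{pmatrix}.
\end{equation}

Multiplying out shows that $\mc M=\mc D\mc R$, where
\begin{equation}\label{eq:DR}
\mc D=\mc NJ+\Pi_+-\nabla^{-1}\Pi_-,\qquad \mc N=\Pi_--\nabla\Pi_+,\qquad \mc R=J^{-1}\Pi_-+\Pi_+.
\end{equation}
For a factorized jump, $\mc R=Y_+^{-1}\mc U$ is invertible. The factor $\mc D$ describes the problem on the torus.

\begin{lemma}\label{lem:D}
Let $f,g\in\cH$. Then $\mc Df=\mc Ng$ if and only if $f=v_-$ for a function $v$, holomorphic off $\cC+\tau\Z$ and with $L^2$ boundary values, such that
\begin{equation}\label{eq:inhom}
Jv_--v_+=g,\qquad v(z+\tau)=e^{2\pi i\rho}v(z).
\end{equation}
\end{lemma}

\begin{proof}
The equation splits into $\Pi_-(Jf-g)=\nabla^{-1}\Pi_-f$ and $\nabla\Pi_+(Jf-g)=\Pi_+f$. It therefore says that $\nabla^{-1}$ maps each Fourier mode of $f$ to the corresponding mode of $Jf-g$. This holds exactly when $f$ and $Jf-g$ are the boundary values $v_-$ and $v_+$ of such a function.
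\end{proof}

\subsection{Factorization and variation: Proof of Theorem \ref{thm:widom}}

We use the following consequence of Atiyah's classification \cite{At}; see also \cite{Iena}.
\begin{itemize}
\item[(A)] Let $E$ be a holomorphic bundle of degree zero on $X$, and suppose that its twist by some line bundle of degree zero has no sections. Then $E$ is isomorphic to a bundle whose factor of automorphy is trivial along the A-cycle and constant along the B-cycle.
\end{itemize}
Indeed, by Riemann--Roch no indecomposable summand has positive degree, so all have degree zero. By \cite{At}, each is then a line bundle of degree zero tensored with the bundle defined by a unipotent Jordan block.

\paragraph{Solvability.}
Birkhoff's theorem \cite[Chapter 8]{PS} gives $J=B_+e^{2\pi i\bs\kappa z}B_-^{-1}$ on each circle, where $\bs\kappa$ is an integer diagonal matrix and $B_\pm$ extend like $Y_\pm$. The condition $v_+=Jv_-$ is therefore equivalent to one with an analytic jump, and it defines a holomorphic bundle $E$ on $X$. For factorized $J$ the degree of $E$ is zero, because $\det J$ does not wind. By Lemma \ref{lem:D}, $\ker\mc D$ is the space of sections of $E$ twisted by the multiplier $e^{2\pi i\rho}$. If $\T[\rho,J]\ne0$ for some $\rho$, then (A) applies, and the isomorphism it provides solves \eqref{eq:RHP}.

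Conversely, let $(\Psi,\bQ)$ be a solution, and let $\rho\notin Q_i+\Z+\tau\Z$ for all $i$. The substitution $v=\Psi u$ turns \eqref{eq:inhom} into
\[
u_--u_+=\Psi_+^{-1}g,\qquad u(z+\tau)=e^{2\pi i(\rho-\bQ)}u(z),
\]
which is uniquely solvable mode by mode. Thus $\mc M$ is injective, and $\T[\rho,J]\neq0$. Moreover
\begin{equation}\label{eq:green}
\mc G:=\mc D^{-1}\mc N=\Psi_-(\Pi_-+\Lambda)\Psi_+^{-1}.
\end{equation}
The blocks of $\Lambda$ between the circles are exponentially decaying Fourier multipliers. On each diagonal block the multiplier is
\[
\Lambda_m=\big(\I-e^{2\pi i(\bQ-\rho)}q^m\big)^{-1}-\mathbf 1_{m\ge1}\,\I.
\]
Write $\ell_u$ and $\ell_\tau$ for the partial derivatives of $\log\vartheta$, evaluated at the matrix $\rho-\bQ$. The product defining $\vartheta$ gives
\begin{equation}\label{eq:sums}
2\pi i\sum_m\Lambda_m=\ell_u,\qquad -2\pi i\sum_mm\Lambda_m=\ell_\tau.
\end{equation}

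\paragraph{Variation of the jump.}
Off the diagonal, the kernel of $\Pi_-$ on each circle is
\begin{equation}\label{eq:Pi}
\frac1{e^{-2\pi i(z-w)}-1}=-\frac1{2\pi i(z-w)}-\frac12+O(z-w).
\end{equation}
Hence $\Tr\big(a[\Pi_-,b]\big)=\frac1{2\pi i}\int_\cC\tr(ab')\,dz$ for smooth $a$ and $b$. Put $Z=J^{-1}\delta J$. Conjugating $\mc M^{-1}\delta\mc M$ by $\mc R$ gives
\[
\mc G\,\delta J+\delta\mc R\,\mc R^{-1}=\Psi_-[\Pi_-,\Psi_-^{-1}Z]-ZY_+^{-1}[\Pi_-,Y_+]+\Psi_-\Lambda\Psi_-^{-1}Z,
\]
since the two terms $Z\Pi_-$ cancel. Taking the trace, we find at fixed $\rho$ and $\tau$
\begin{equation}\label{eq:dJ}
\delta\log\T=-\frac1{2\pi i}\int_\cC\tr Z\big(\Psi_-'\Psi_-^{-1}+Y_+^{-1}Y_+'\big)dz+\frac1{2\pi i}\int_\cC\tr\big(\ell_u\Psi_-^{-1}Z\Psi_-\big)dz.
\end{equation}

\paragraph{Variation of $\rho$ and $\tau$.}
Let $P$ act as $\delta\tau\,\partial_z-2\pi i\,\delta\rho$ on $\cC_0$ and as zero on the other circles. Then $\delta\nabla^{-1}=P\nabla^{-1}$, so $\delta\mc D=\nabla P\Pi_+J-P\nabla^{-1}\Pi_-$. We compute $\Tr(\delta\mc D\,\mc D^{-1})$ with the projectors $e_m$ onto the $m$-th modes, which commute with $P$ and $\nabla$.

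For $m\ge1$ we have $\mc D^{-1}e_m=\mc Ge_m$, and Lemma \ref{lem:D} gives $\nabla^{-1}e_m\mc G=e_m(J\mc G-\I)$. For $m\le0$ we have $\mc D^{-1}e_m=-\mc G\nabla^{-1}e_m$. Summing over $m$,
\[
\delta\log\T=-\Tr P(J\mc G-\Pi_-)=-\Tr P\big(\Psi_+[\Pi_-,\Psi_+^{-1}]+\Psi_+\Lambda\Psi_+^{-1}\big).
\]
By \eqref{eq:Pi}, the kernel of $\Psi_+[\Pi_-,\Psi_+^{-1}]$ equals $-\frac1{2\pi i}\Psi_+'\Psi_+^{-1}$ on the diagonal. Its $z$-derivative there is $-\frac1{4\pi i}\Psi_+''\Psi_+^{-1}-\frac12\Psi_+'\Psi_+^{-1}$. With \eqref{eq:sums} and one integration by parts we obtain
\begin{align}
\partial_\rho\log\T&=\tr\ell_u-2\pi i\nu,\label{eq:drho}\\
\partial_\tau\log\T&=\frac1{4\pi i}\int_{\cC_0}\tr\big(\Psi_+'\Psi_+^{-1}\big)^2dz+i\pi\nu+\tr\ell_\tau-\frac1{2\pi i}\int_{\cC_0}\tr\big(\ell_u\Psi_+^{-1}\Psi_+'\big)dz.\label{eq:dtau}
\end{align}
Integrating \eqref{eq:drho} gives \eqref{eq:fact}, which completes the proof of (i).

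For (ii), consider $\mu=\tr(\ell_u\Psi^{-1}\delta\Psi)$. It is holomorphic between the circles. Since $\ell_u$ commutes with $\bQ$, differentiating \eqref{eq:RHP} gives
\[
\mu_+-\mu_-=\tr(\ell_u\Psi_-^{-1}Z\Psi_-),\qquad \mu(z)-\mu(z+\tau)=\delta\tau\,\tr(\ell_u\Psi^{-1}\Psi')-2\pi i\tr(\ell_u\,\delta\bQ).
\]
Integrate the second identity just below $\cC_0$. By Cauchy's theorem its left side gives $\int_\cC(\mu_+-\mu_-)dz$. So the terms containing $\ell_u$ in \eqref{eq:dJ} and in $\delta\tau$ times \eqref{eq:dtau} add up to $-\tr(\ell_u\,\delta\bQ)$. Together with $\delta\tau\,(i\pi\nu+\tr\ell_\tau)$, this is the logarithmic variation of the explicit factors in \eqref{eq:fact}. What remains is \eqref{eq:widom}.

\paragraph{Generic jumps.}
Let $\cC=\cC_0$ and $\det J=1$, and suppose $\T[\,\cdot\,,J]\not\equiv0$. By \eqref{eq:DR}, $\mc R$ is injective, and hence so is $\Pi_-J^{-1}$ on $\cH_-$. In a Birkhoff factorization $J^{-1}=Y_+^{-1}e^{2\pi i\bs\kappa z}Y_-$ this forces all $\kappa_i\ge0$. Their sum is zero, so $J$ is factorized and (i) applies.

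The function $\det\Psi$ is entire and zero-free, with constant multipliers. It is therefore a multiple of $e^{2\pi i\nu z}$, and $\tr\bQ\equiv\nu\tau$ modulo $\Z$. Since $\vartheta(u+\tau)=-e^{-2\pi iu}\vartheta(u)$, it follows that for every $J$ the function $\T[\,\cdot\,,J]$ lies in the $N$-dimensional space
\[
\mc V=\big\{f\text{ entire}:\ f(\rho+1)=f(\rho),\ f(\rho+\tau)=(-e^{-2\pi i\rho})^Nf(\rho)\big\}.
\]
The elements of $\mc V$ that have a multiple zero, including $0$, form a closed analytic set. Indeed, this set is the image of $\{f(\rho)=f'(\rho)=0\}$ under the proper projection $\mc V\times X\to\mc V$. Let $\mc O$ be the open set of jumps for which $\T[\,\cdot\,,J]$ lies outside it. By \eqref{eq:fact}, $\mc O$ contains a constant diagonal jump $J_0$.

The loop group of $SL_N(\C)$ is connected, so every $J$ has the form $J_0e^{X_1}\cdots e^{X_m}$. The entire curve $\lambda\mapsto J_0e^{\lambda X_1}\cdots e^{\lambda X_m}$ leaves $\mc O$ only on a discrete set. Hence $\mc O$ is dense.

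For $J\in\mc O$ the $Q_i$ are distinct, so we may take $\bQ$ diagonal. Multiplying the first column of $\Psi$ by $e^{-2\pi i\nu z}$ makes the winding number zero. An integer shift of $Q_1$ then gives $\tr\bQ=0$. \qed

\section{Generalization to arbitrary poles and monodromy}\label{sec:iso}

\subsection{Pants decomposition and local solutions}

Let the trinion $\mathscr T^{[k]}$ be a horizontal strip of the cylinder around $z_k$, bounded below by $\cC_{in}^{[k]}$ and above by $\cC_{out}^{[k]}$. We take $\cC_{in}^{[1]}=\cC_0$ and separate consecutive trinions by annuli. The next proposition replaces the genericity assumption. It shows that a polynomial correction at one end of the cylinder always makes the local problem solvable.

\begin{proposition}\label{prop:local}
There are a matrix $g_k\in SL_N(\C[e^{-2\pi i\xi}])$, independent of $t$, and a multivalued, holomorphic and invertible function $\Yt(\xi;\bs t_k)$ on the cylinder punctured at $\xi=0$, with the following properties for $t$ near $t^0$. The ratio $\Yt(z-z_k)^{-1}\Y(z)$ is single-valued, holomorphic and invertible on $\mathscr T^{[k]}$, including at $z_k$, and
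\begin{equation}\label{eq:inout}
\Yt=e^{2\pi i\ba_k\xi}\,Y_{in}\quad(\Im\xi<0),\qquad \Yt=e^{2\pi i\ba_{k+1}\xi}\,g_k\,Y_{out}\quad(\Im\xi>0).
\end{equation}
Here $Y_{in}$ and $Y_{out}$ are holomorphic and invertible on their half-cylinders, the points $\mp i\infty$ included, and they are holomorphic in $\bs t_k$.
\end{proposition}

\begin{proof}
We use the following standard fact \cite{Mal,PS}. In a holomorphic family of degree zero bundles on the sphere, the nontrivial members form an analytic subset, outside which there are locally holomorphic families of trivializations.

Put $x=e^{2\pi i\xi}$, so that $+i\infty$ is $x=0$. For $\gamma\in SL_N(\C[x,x^{-1}])$, let $V_\gamma$ be the following bundle on the $x$-sphere. Its sections are triples $(v_{in},v,v_{out})$, holomorphic for $\Im\xi<0$, $|\Im\xi|<\epsilon$ and $\Im\xi>0$ respectively, with
\[
v_{in}=e^{-2\pi i\ba_k\xi}\,\Y v,\qquad \gamma\,v_{out}=e^{-2\pi i\ba_{k+1}\xi}\,\Y v.
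\]
It has degree zero by \eqref{eq:ak}. A trivialization $(Y_{in},\Psi^{-1},Y_{out})$ gives $\Yt=\Y\Psi^{-1}$ of the form \eqref{eq:inout}, with $g_k=\gamma$. So we need a $\gamma$, polynomial in $x^{-1}$, for which $V_\gamma$ is trivial at $t^0$.

By the Birkhoff--Grothendieck theorem, $V_\I$ has a frame away from $x=0$ whose last component is $B(x)x^{\bs\kappa}$. Here $B$ is holomorphic and invertible, and $\bs\kappa$ is an integer diagonal matrix of trace zero. Divide the first column of $Bx^{\bs\kappa}$ by $\det B$. The result has determinant one, so it is a product of elementary unipotent matrices over the field of meromorphic germs at $0$. Truncate their entries at a sufficiently high order. This gives a product $\gamma_1$ of elementary matrices with Laurent polynomial entries such that $\gamma_1^{-1}Bx^{\bs\kappa}$ is holomorphic and invertible at $0$. Thus $V_{\gamma_1}$ is trivial.

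Multiply the off-diagonal entry of each factor by $\lambda$, to get a family $\gamma_\lambda$ with $\gamma_0=\I$. The bundle $V_{\gamma_\lambda}$ is trivial for $\lambda=1$, and hence for all $\lambda$ outside a discrete set. A factorization $\gamma_\lambda=gu$ with $g\in SL_N(\C[x^{-1}])$ and $u\in SL_N(\C[x])$ exists for $\lambda=0$. It amounts to the triviality of the bundle with transition function $\gamma_\lambda$, so it too exists outside a discrete set. Choose $\lambda$ outside both sets. Then $V_g\cong V_{\gamma_\lambda}$ is trivial, and we take $g_k=g$.

The bundle $V_g$ stays trivial for $t$ near $t^0$. Normalize $Y_{in}(-i\infty)=\I$. Consider two times with the same $\bs t_k$, and the corresponding functions $\Yt_1$ and $\Yt_2$ of $\xi$. The ratio $\Yt_1^{-1}\Yt_2$ is single-valued, is bounded at $\xi=0$ by \eqref{eq:local}, and is holomorphic at both ends. It therefore equals $\I$, so $\Yt$ depends only on $\xi$ and $\bs t_k$.
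\end{proof}

The matrix $\Lt=\Yt^{-1}\Yt'$ is rational in $x$, with regular singular points at $0$ and $\infty$. Near $\xi=0$ the function $\Yt$ satisfies \eqref{eq:local} with $\widetilde F_k=\widehat F_k\Psi^{-1}$ in place of $\widehat F_k$. Its tau function is defined by
\[
d\log\widetilde\T_k=\widetilde\omega_k:=-\res_{\xi=0}\tr\big(\widetilde F_k^{-1}\,dT_k\,\widetilde F_k\,\Lt\big).
\]

Now put $\Psi=\Yt^{-1}\Y$ on $\mathscr T^{[k]}$ and $\Psi=e^{-2\pi i\ba_{k+1}z}\Y$ on the annulus above it. Extended by quasi-periodicity, this solves \eqref{eq:RHP} on $2n$ circles, with $\nu=0$ by \eqref{eq:ak}. The jump is factorized, with
\begin{equation}\label{eq:jumps}
\begin{aligned}
Y_-&=\I,& Y_+&=e^{-2\pi i\ba_kz_k}\,Y_{in}(z-z_k)&&\text{on }\cC_{in}^{[k]},\\
Y_-&=Y_{out}(z-z_k),\quad& Y_+&=g_k(z-z_k)^{-1}e^{2\pi i\ba_{k+1}z_k}&&\text{on }\cC_{out}^{[k]},
\end{aligned}
\end{equation}
except that on $\cC_{in}^{[1]}$ the matrix $Y_+$ has the additional left factor $M_Be^{-2\pi i\tau\ba_1}$. These data define $K$ through \eqref{eq:K}. When all $g_k=\I$, the annuli only transport Fourier modes from one trinion to the next, as in \cite{DDG}.

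\subsection{Relation to the Hamiltonians: Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:widom}(i), $\det[\I-K]=\T_0\prod_i\vartheta(\rho-Q_i)$. We evaluate \eqref{eq:widom}. Differentiating $Y_-\Psi_+=Y_+\Psi_-$ in $z$ shows that its first integrand can also be written as
\begin{equation}\label{eq:flip}
\tr\Big[dJ\,J^{-1}\big(\Psi_+'\Psi_+^{-1}+Y_-^{-1}Y_-'\big)\Big].
\end{equation}

Let $\delta$ vary $z_k$ or $\bs t_k$, and put $\widetilde\cE=\Yt^{-1}\delta\Yt$, taken at fixed $z$. Only two jumps change. We have $J^{-1}\delta J=\widetilde\cE$ on $\cC_{in}^{[k]}$ and $\delta J\,J^{-1}=-\widetilde\cE$ on $\cC_{out}^{[k]}$. Using \eqref{eq:flip} on the second circle and the residue theorem in the trinion, we get
\begin{equation}\label{eq:trinion}
\begin{split}
\delta\log\T_0=-\res_{z_k}\tr\big(\widetilde\cE\,\Psi'\Psi^{-1}\big)&-\frac1{2\pi i}\int_{\cC_{in}^{[k]}}\tr\big(\widetilde\cE\,Y_{in}^{-1}Y_{in}'\big)dz\\
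&+\frac1{2\pi i}\int_{\cC_{out}^{[k]}}\tr\big(\widetilde\cE\,Y_{out}^{-1}Y_{out}'\big)dz.
\end{split}
\end{equation}
The first integral vanishes on moving the contour to $-i\infty$, where $\widetilde\cE$ is bounded and $Y_{in}'\to0$. Note also that $\Psi'\Psi^{-1}=\Psi L\Psi^{-1}-\Lt$ is holomorphic at $z_k$.

\paragraph{The times $\bs t_k$.}
Above the pole $\widetilde\cE=Y_{out}^{-1}\delta Y_{out}$, so the second integral vanishes in the same way. At the pole $\widetilde\cE=\widetilde F_k^{-1}\delta T_k\widetilde F_k+O(1)$. Hence
\[
\delta\log\T_0=-\res_{z_k}\tr\Big[\widetilde F_k^{-1}\delta T_k\widetilde F_k\,\big(\Psi L\Psi^{-1}-\Lt\big)\Big]=\omega(\delta)-\widetilde\omega_k(\delta).
\]

\paragraph{The time $z_k$.}
Now $\widetilde\cE=-\Lt$, and the residue term in \eqref{eq:trinion} equals $\frac12\res_{z_k}\tr(L^2-\Lt^2)$. Since $\Lt\to2\pi i\ba_k$ at $-i\infty$,
\[
\frac12\res_{z_k}\tr\Lt^2=i\pi\tr\ba_k^2-\frac1{4\pi i}\int_{\cC_{out}^{[k]}}\tr\Lt^2dz.
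\]
By \eqref{eq:inout}, $\Lt-Y_{out}^{-1}Y_{out}'$ is conjugate to $b=2\pi i\,g_k^{-1}\ba_{k+1}g_k+g_k^{-1}g_k'$. Moving the contour to $-i\infty$ gives $\int\tr b^2dz=(2\pi i)^2\tr\ba_{k+1}^2$. Moving it to $+i\infty$ gives $\int\tr(Y_{out}^{-1}Y_{out}')^2dz=0$. Expanding the square, we find that the last term of \eqref{eq:trinion} is
\[
i\pi\tr\ba_{k+1}^2-\frac1{4\pi i}\int_{\cC_{out}^{[k]}}\tr\Lt^2dz.
\]
The two integrals of $\tr\Lt^2$ cancel, so
\[
\partial_{z_k}\log\T_0=\frac12\res_{z_k}\tr L^2+i\pi\big(\tr\ba_{k+1}^2-\tr\ba_k^2\big).
\]

\paragraph{The time $\tau$.}
Only the jump on $\cC_0$ depends on $\tau$. There $\partial_\tau J\,J^{-1}=-2\pi i\ba_{n+1}$ and $Y_-=\I$, and $\Psi_+'\Psi_+^{-1}+2\pi i\ba_{n+1}=\Psi_+L\Psi_+^{-1}$. By \eqref{eq:widom} and \eqref{eq:flip},
\[
\partial_\tau\log\T_0=\frac1{4\pi i}\int_0^1\tr\Big[\big(\Psi_+'\Psi_+^{-1}\big)^2+4\pi i\,\ba_{n+1}\Psi_+'\Psi_+^{-1}\Big]dz=\frac1{4\pi i}\int_0^1\tr L^2dz-i\pi\tr\ba_1^2.
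\]

Altogether,
\[
d\log\T_0=\omega-\sum_k\widetilde\omega_k+i\pi\sum_k\big(\tr\ba_{k+1}^2-\tr\ba_k^2\big)dz_k-i\pi\tr\ba_1^2\,d\tau.
\]
The form $\omega$ is closed by Theorem \ref{thm:elem}, whose proof does not use Theorem \ref{thm:main}. Since $\widetilde\omega_k$ involves only $\bs t_k$, each $\widetilde\omega_k$ is closed too. Integration gives \eqref{eq:main}. \qed

\subsection{Bundles of nonzero degree}

We first record the equation of motion for $\bQ$, which is also needed in Section \ref{sec:elem}.

\begin{lemma}\label{lem:Q}
In an isomonodromic family, let $c$ be a matrix commuting with $\bQ$ at a given time. At that time,
\begin{equation}\label{eq:dQ}
\tr(c\,d\bQ)=\frac{d\tau}{2\pi i}\int_0^1\tr(cL)\,dz+\sum_k\res_{z_k}\tr c\,\big(L\,dz_k-\widehat F_k^{-1}dT_k\,\widehat F_k\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\mu=\tr(c\,\Y^{-1}d\Y)$ is single-valued on the cylinder. By \eqref{eq:system},
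\[
\mu(z)-\mu(z+\tau)=d\tau\,\tr(cL)-2\pi i\tr(c\,d\bQ).
\]
By \eqref{eq:local}, $\Y^{-1}d\Y=\widehat F_k^{-1}dT_k\widehat F_k-L\,dz_k+O(1)$ at $z_k$. Apply the residue theorem in the strip $0\le\Im z\le\Im\tau$.
\end{proof}

Isomonodromic systems on bundles of rank $N$ and degree $d$ are written with twisted periodicity conditions \cite{LOZ}. With $r=N/\gcd(N,d)$, one replaces \eqref{eq:system} by
\begin{equation}\label{eq:twisted}
\Y(z+1)=M_A\Y(z)(\mathsf U\otimes\I),\qquad \Y(z+\tau)=M_B\Y(z)(\mathsf V\otimes e^{2\pi i\bQ}).
\end{equation}
Here $\mathsf U$ and $\mathsf V$ are $r\times r$ clock and shift matrices whose commutator is a primitive $r$-th root of unity. The tau function is still defined by \eqref{eq:omega}. The elliptic Schlesinger system of \cite{KMS} is of this type.

Let $\mathsf U^\vee$ and $\mathsf V^\vee$ be the inverse transposes. The matrices $\mathsf U^\vee\otimes\mathsf U\otimes\I$ and $\mathsf V^\vee\otimes\mathsf V\otimes\I$ commute and have finite order. Write them as $e^{-2\pi i\bs\alpha}$ and $e^{2\pi i\bs\beta}$, where $\bs\alpha$ and $\bs\beta$ commute and act on the first two factors.

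\begin{corollary}\label{cor:degree}
For an isomonodromic family of type \eqref{eq:twisted}, the function $\Y^\sharp=(\I_r\otimes\Y)e^{2\pi i\bs\alpha z}$ is an isomonodromic family of type \eqref{eq:system}, with $\bQ^\sharp=\I\otimes\I\otimes\bQ+\bs\beta+\tau\bs\alpha$. Up to a constant factor,
\[
\T_H^{\,r}=\T_H^\sharp\,\exp\tr\big(i\pi\tau\bs\alpha^2-2\pi i\bs\alpha\bQ^\sharp\big).
\]
Thus Theorems \ref{thm:main} and \ref{thm:elem} give determinant formulas for $\T_H^{\,r}$.
\end{corollary}

\begin{proof}
The matrices $\mathsf U^\vee\otimes\I_N$ and $\mathsf V^\vee\otimes\I_N$ commute with $\I_r\otimes\Y$. They can therefore be inserted on the right at the cost of constant left factors, which gives the first claim. The matrix $\I_r\otimes L$ is conjugate to $L^\sharp-2\pi i\bs\alpha$ by $e^{2\pi i\bs\alpha z}$. Substituting this in \eqref{eq:omega} and applying Lemma \ref{lem:Q} to $\Y^\sharp$ with $c=\bs\alpha$, we get $r\omega=\omega^\sharp-2\pi i\tr(\bs\alpha\,d\bQ^\sharp)+i\pi\tr\bs\alpha^2\,d\tau$.
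\end{proof}

\section{A determinant written in terms of the monodromy data}\label{sec:elem}

\subsection{Constructing the determinant}

We call a function \emph{flat} at a point if it vanishes there to infinite order together with all its derivatives. Shrink the sectors in \eqref{eq:local} so that only consecutive ones overlap, and number them on the universal cover of the punctured disc. Put $\mathsf n_j=C_{k,j}^{-1}C_{k,j+1}-\I$. Since $F_{k,j}F_{k,j+1}^{-1}\sim\I$,
\begin{equation}\label{eq:flat}
e^{-\Theta_k}\,\mathsf n_j\,e^{\Theta_k}\ \text{ is flat at $\xi=0$ in }\Sigma_j\cap\Sigma_{j+1}.
\end{equation}
So $(\mathsf n_j)_{ab}\ne0$ only if $\exp\big((\Theta_k)_{bb}-(\Theta_k)_{aa}\big)\to0$ there. This relation has no cycles. Hence $\mathsf n_j$ is strictly triangular after a permutation of the basis.

\begin{definition}\label{def:Phi}
Let $D_k$ be a small disc centred at $z_k$. Let $\chi(|\xi|)$ be a smooth cutoff, equal to $1$ near the centre and to $0$ near $\partial D_k$. On $D_k$ put
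\[
\Phi=\widetilde C(\arg\xi)\,e^{\chi\Theta_k}\,h_k.
\]
Here $\widetilde C=C_{k,j}$ on the part of $\Sigma_j$ that meets no other sector. On $\Sigma_j\cap\Sigma_{j+1}$ we take $\widetilde C=C_{k,j}(\I+\beta_j\mathsf n_j)$, where $\beta_j(\arg\xi)$ passes smoothly from $0$ to $1$ within a closed subsector.

Fix a logarithm $2\pi i\ba$ of $M_A$. Put $\Phi=e^{2\pi i\ba z}$ near $\cC_0$, and $\Phi=M_Be^{2\pi i\ba(z-\tau)}$ near $\cC_0+\tau$. At $t=t^0$, extend $\Phi$ in any way to a smooth invertible function $\Phi^0$ on the punctured strip with the prescribed monodromy. For other $t$, put $\Phi=\Phi^0\circ f_t^{-1}$ outside the discs. Here $f_t$ is a smooth family of diffeomorphisms of the strips, with $f_{t^0}=\mathrm{id}$, which are translations near the discs and near the two boundary circles.
\end{definition}

The extension exists. By \eqref{eq:flat}, $\Psi=\Phi^{-1}\Y$ is smooth and invertible on all of $D_k$, with Taylor series $\widehat F_k$ at the centre. Its restrictions to the two boundary circles are homotopic loops, by \eqref{eq:system}. Since $GL_N(\C)$ is connected, $\Psi$ extends to the strip.

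The function $\Y$ is used only in this existence argument. The function $\Phi$ itself is an interpolation between given matrices. It is defined at all times at which $f_t$ exists and \eqref{eq:flat} holds locally uniformly, whether or not $\Y$ exists there.

Put $\cA=\Phi^{-1}\db\Phi$ and $\cB=\Phi^{-1}\partial\Phi$. Both are single-valued on $X$. By \eqref{eq:flat}, $\cA$ is smooth on $X$ and flat at the poles, while near each pole $\cB$ is meromorphic up to a flat term. With $d^2z$ the area element, define
\begin{equation}\label{eq:S}
S=\frac1{2\pi}\int_X\tr(\cA\cB)\,d^2z+\frac1{2\pi}\sum_k\int_{D_k}\tr\big(\cA\,h_k^{-1}h_k'\big)\,d^2z.
\end{equation}

On functions with multipliers $1$ and $e^{2\pi i\rho}$ along the two cycles, $G_0=\db^{-1}$ has the kernel $\frac1\pi\phi(-\rho,z-w)$. The operator $\cK=G_0\cA$ is pseudodifferential of order $-1$, so it lies in the third Schatten class. For a kernel $F$, let $[F](w)$ be the limit as $\epsilon\to0$ of the mean of $F(z,w)$ over $|z-w|=\epsilon$. We define
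\begin{equation}\label{eq:Det}
\Det[\I+\cK]=\det\Big[(\I+\cK)e^{-\cK+\cK^2/2}\Big]\,\exp\int_X\tr\Big([G_0]\cA-\frac12[G_0\cA G_0]\cA\Big)d^2z.
\end{equation}
The first factor is an ordinary Fredholm determinant \cite[Chapter 9]{Sim}. It is nonzero exactly when $G=(\db+\cA)^{-1}=(\I+\cK)^{-1}G_0$ exists. The second factor is explicit. We have $[G_0]=-\theta_1'(\rho)/(\pi\theta_1(\rho))$, and by the mean value property
\begin{equation}\label{eq:pv}
[G_0\cA G_0](w)=\mathrm{p.v.}\!\int_XG_0(w,u)\,G_0(u,w)\,\cA(u)\,d^2u,
\end{equation}
where $\pi^2G_0(w,u)G_0(u,w)=\wp(\rho)-\wp(w-u)$.

\begin{lemma}\label{lem:var}
Suppose $\Det[\I+\cK]\ne0$.
\begin{enumerate}
\item[(a)] Under a variation of $\cA$, $\ \delta\log\Det=\int_X\tr([G]\,\delta\cA)\,d^2z$.
\item[(b)] Let $\cA$ be fixed, and suppose that near its support $\delta G_0(z,w)=\oint G_0(z,x)\,P_xG_0(x,w)\,dx$. Here $P$ is a scalar holomorphic differential operator, and the contour avoids the support. Then
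\[
\delta\log\Det=\oint\tr P_x(G_0-G)(x,y)\big|_{y=x}\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithmic variation of the first factor in \eqref{eq:Det} is $\Tr\big[\big((\I+\cK)^{-1}-\I+\cK\big)\delta\cK\big]$. In case (a) this is the trace of $(G-G_0+G_0\cA G_0)\,\delta\cA$. That operator has order $-3$, so its kernel is continuous, and its trace is
\[
\int_X\tr\big([G]-[G_0]+[G_0\cA G_0]\big)\delta\cA\,d^2z.
\]
The kernel in \eqref{eq:pv} is symmetric, so the variation of the exponential cancels the last two terms.

In case (b), $\Det$ depends only on the restriction of $G_0$ to a neighbourhood of the support of $\cA$, where $\delta G_0$ is smooth. The exponent in \eqref{eq:Det} therefore varies by the ordinary trace $\Tr(\delta\cK-\cK\,\delta\cK)$, and $\delta\log\Det=\Tr\big[\cA(\I+\cK)^{-1}\delta G_0\big]$. Now use $G_0\cA(\I+\cK)^{-1}G_0=G_0-G$.
\end{proof}

\subsection{Relation to the Hamiltonians: Proof of Theorem \ref{thm:elem}}

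If $\Y$ exists at a given time, then $\Psi=\Phi^{-1}\Y$ is smooth and invertible, with $(\db+\cA)\Psi=0$ and $\Psi(z+\tau)=\Psi(z)e^{2\pi i\bQ}$. For $\rho\notin Q_i+\Z+\tau\Z$ it follows that $G$ exists, with
\begin{equation}\label{eq:G}
\pi G(z,w)=\Psi(z)\,\phi(\bQ-\rho,z-w)\,\Psi(w)^{-1}.
\end{equation}
Conversely, if $\cZ\neq0$ for some $\rho$, then (A) provides such a $\Psi$. Its Taylor series at $z_k$ is holomorphic because $\cA$ is flat there. So $\Y=\Phi\Psi$ is holomorphic and satisfies \eqref{eq:system} and \eqref{eq:local}. This proves the statement about zeros.

We now compute $d\log\cZ$ at any point where $\cZ\ne0$. Put $\bs\zeta=(\theta_1'/\theta_1)(\bQ-\rho)$. By \eqref{eq:G}, $\pi[G]=\partial\Psi\,\Psi^{-1}+\Psi\bs\zeta\Psi^{-1}$. Therefore
\[
\cJ:=\pi[G]+\cB=\Psi(L+\bs\zeta)\Psi^{-1},
\]
and $\db\cJ+[\cA,\cJ]=0$ away from the poles. Let $\cE=\Phi^{-1}\delta\Phi$, so that $\delta\cA=\db\cE+[\cA,\cE]$. As long as $G_0$ is held fixed, Lemma \ref{lem:var}(a) gives
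\begin{equation}\label{eq:master}
\delta\log\cZ=\frac1\pi\int\db\tr(\cE\cJ)\,d^2z+\Delta,\qquad \Delta=\delta S-\frac1\pi\int\tr(\delta\cA\,\cB)\,d^2z.
\end{equation}
We integrate over the strip $\Omega$ with small discs around the poles removed, and use $\frac1\pi\int_\Omega\db f\,d^2z=\frac1{2\pi i}\oint_{\partial\Omega}f\,dz$. Each function $f$ below has an asymptotic Laurent expansion in $\xi$. So each small circle contributes $-\res f$ in the limit.

\paragraph{The times $\bs t_k$.}
Here $\cE=\chi\,\delta T_k$ is supported in $D_k$. Put $\varphi=\chi\Theta_k$ and $\Phi=uh_k$. Then $u^{-1}du$ is $d\varphi$ plus a term that is strictly triangular, in an ordering independent of $t$. Consequently
\[
\tr(\cA\cB)=\tr(\db\varphi\,\partial\varphi)+\tr(\cA\,h_k^{-1}h_k'),\qquad \tr(\delta\cA\,\cB)=\tr(\db\delta\varphi\,\partial\varphi)+\tr(\delta\cA\,h_k^{-1}h_k').
\]
By \eqref{eq:S}, the terms with $h_k$ cancel in $\Delta$, and
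\[
\Delta=\frac1{2\pi}\int_{D_k}\tr\big(\db\varphi\,\partial\delta\varphi-\db\delta\varphi\,\partial\varphi\big)d^2z.
\]
By Stokes' theorem this is a multiple of $\res\tr(\delta\Theta_k\,\Theta_k')$. The residue vanishes, because only powers of $\xi$ below $-1$ occur. Thus
\begin{equation}\label{eq:irr}
\delta\log\cZ=-\res_{z_k}\tr(\delta T_k\,\cJ)=-\res_{z_k}\tr\big[\widehat F_k^{-1}\delta T_k\widehat F_k\,(L+\bs\zeta)\big].
\end{equation}

\paragraph{The times $z_k$ and $\tau$.}
Now $\Phi$ is transported by diffeomorphisms, so $\cE=-v\cB-\bar v\cA$ for a smooth function $v$. It equals $\delta z_k$ on $D_k$, vanishes near $\cC_0$, and equals $\delta\tau$ near $\cC_0+\tau$. The integrals over the discs in \eqref{eq:S} do not change. From $\delta\cB=\partial\cE+[\cB,\cE]$ and $\partial\cA-\db\cB=[\cA,\cB]$ we get
\[
\tr(\delta\cA\,\cB-\cA\,\delta\cB)=\db\tr(\cE\cB)-\partial\tr(\cE\cA)-\tr\big(\cE[\cA,\cB]\big).
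\]
The last term vanishes for our $\cE$. The middle term integrates to zero, since $\tr(\cE\cA)$ is smooth with compact support in the strip. Hence $\Delta=-\frac1{2\pi}\int\db\tr(\cE\cB)\,d^2z$.

On $\partial\Omega$ we have $\tr\cE(\cJ-\frac12\cB)=-\frac v2\tr(\cJ^2-\pi^2[G]^2)$ up to flat terms, and $[G]$ is smooth. So \eqref{eq:master} equals
\begin{equation}\label{eq:geom}
\sum_k\frac{\delta z_k}2\res_{z_k}\tr(L+\bs\zeta)^2+\frac{\delta\tau}{4\pi i}\int_0^1\tr\big((L+\bs\zeta)^2-\pi^2[G]^2\big)dz.
\end{equation}

It remains to add the dependence of $G_0$ on $\tau$ and $\rho$. With $s=e^{-2\pi i\rho}$,
\[
\phi(-\rho,z)=-2\pi i\sum_{m\in\Z}\frac{e^{2\pi imz}}{1-sq^m}\qquad(0<\Im z<\Im\tau).
\]
For $-\Im\tau<\Im z<0$ the $m$-th term acquires the factor $sq^m$. Comparing Fourier coefficients shows that Lemma \ref{lem:var}(b) applies with the contour $\cC_0$ and $P=\pi\,\delta\rho-\frac{\delta\tau}{2i}\partial_x$. By the heat equation for $\theta_1$,
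\[
\phi(u,z)=\frac1z+\frac{\theta_1'(u)}{\theta_1(u)}+\Big(2\pi i\,\partial_\tau\log\theta_1(u)-\frac{\theta_1'''(0)}{6\,\theta_1'(0)}\Big)z+O(z^2).
\]
Insert this in \eqref{eq:G}, noting that $\Psi$ is holomorphic near $\cC_0$. The contributions of $G_0$ to $\partial_\rho\log\cZ$ and $\partial_\tau\log\cZ$ are, respectively,
\begin{gather}
\partial_\rho\log\prod_i\frac{\theta_1(\rho-Q_i)}{\theta_1(\rho)}-2\pi i\nu,\label{eq:G0rho}\\
\frac1{4\pi i}\int_0^1\tr\big(\pi^2[G]^2-\bs\zeta^2\big)dz+\partial_\tau\log\prod_i\frac{\theta_1(\rho-Q_i)}{\theta_1(\rho)}\bigg|_{Q_i\text{ fixed}}.\label{eq:G0tau}
\end{gather}

\paragraph{Conclusion.}
Add \eqref{eq:irr}, \eqref{eq:geom} and $\delta\tau$ times \eqref{eq:G0tau}. The terms in $[G]^2$ and $\bs\zeta^2$ cancel. At fixed $\rho$, the form $d\log\cZ$ is therefore the sum of $\omega$, the right side of \eqref{eq:dQ} with $c=\bs\zeta$, and $d\tau$ times the last term of \eqref{eq:G0tau}.

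This form is of type $(1,0)$. So the smooth function $\cZ$ satisfies the Cauchy--Riemann equations where it is nonzero. It satisfies them on the closure of that set by continuity, and trivially elsewhere. Hence $\cZ$ is holomorphic.

Along an isomonodromic family, Lemma \ref{lem:Q} identifies the second summand with $\tr(\bs\zeta\,d\bQ)$. Thus
\[
d\log\cZ=\omega+d\log\prod_i\frac{\theta_1(\rho-Q_i)}{\theta_1(\rho)}.
\]
This shows that $\omega$ is closed and proves \eqref{eq:elem}. By \eqref{eq:G0rho}, $\Upsilon$ does not depend on $\rho$. \qed

\subsection{Arbitrary genus}

Let $X$ now be any compact Riemann surface, and let $E$ be a holomorphic bundle of degree zero with a meromorphic connection. Fix local coordinates $\xi$ at the poles. The matrix $\Y$ that expresses a local holomorphic frame in a horizontal one satisfies \eqref{eq:local}. Since $E$ is smoothly trivial, the function $\Phi$ of Definition \ref{def:Phi} extends from the discs $D_k$ to the whole punctured surface, with the prescribed monodromy. We take it constant on one further coordinate disc $|x|<2$.

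Let $\mc L$ be a spin bundle twisted by a flat line bundle, and assume that $\mc L$ has no sections. Its Szeg\H o kernel $\mc S_0(z,w)\sim1/(z-w)$, written in flat frames, is given explicitly by theta functions and the prime form \cite{Fay}. Put $G_0=\mc S_0/\pi$. For half-differentials the brackets in \eqref{eq:Det} do not depend on the coordinate, so \eqref{eq:S} and \eqref{eq:Det} define $\cZ=e^S\Det[\I+G_0\cA]$.

This determinant vanishes exactly when $E\otimes\mc L$ has a nonzero section. Otherwise $\mc S(z,w)=\pi\Phi(z)G(z,w)\Phi(w)^{-1}$ is the Szeg\H o kernel of $E\otimes\mc L$ in horizontal frames, which does not depend on the choice of $\Phi$. It defines the quadratic differential
\[
\mc W(x)=\tfrac12\tr(\partial_x-\partial_y)(\mc S-\mc S_0\I)(x,y)\big|_{y=x}.
\]

We deform the data by varying the $\bs t_k$, and by regluing the disc $|x|<1$ with a family of maps $x\mapsto\tilde x$ from the outer to the inner coordinate. Put $v=\delta\tilde x/\partial_x\tilde x$. Vector fields $v$ on an annulus represent every class in $H^1(X,T_X(-m\sum_kz_k))$, for every $m$. So these regluings give all local deformations of the surface, the poles and the finite jets of the coordinates $\xi$.

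\begin{theorem}\label{thm:genus}
Under these deformations, with the monodromy data fixed, and wherever $\cZ\neq0$,
\begin{equation}\label{eq:genus}
\delta\log\cZ=-\frac1{2\pi i}\oint_{|x|=1}v\,\mc W\,dx-\sum_k\res_{z_k}\tr\big(\delta\Theta_k\,C_{k,j}^{-1}[\mc S]\,C_{k,j}\big).
\end{equation}
The residues are those of the asymptotic expansions in any sector $\Sigma_j$.
\end{theorem}

\begin{proof}
The matrix $[\mc S]=\Phi\cJ\Phi^{-1}$ is holomorphic away from the poles, so $\db\cJ+[\cA,\cJ]=0$ as before. The derivation of the first equality in \eqref{eq:irr} takes place inside $D_k$ and is unchanged. It gives the second term.

A regluing leaves $\cA$ and $S$ unchanged. The variation $\delta\mc S_0(\cdot,w)$ is holomorphic outside the disc. On $|x|=1$ it equals $(v\partial_x+\frac12v')\mc S_0(x,w)$ plus a section holomorphic inside the disc. By Cauchy's formula,
\[
\delta\mc S_0(z,w)=\frac1{2\pi i}\oint_{|x|=1}\mc S_0(z,x)\big(v\partial_x+\tfrac12v'\big)\mc S_0(x,w)\,dx.
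\]
Lemma \ref{lem:var}(b) and an integration by parts give the first term.
\end{proof}

On the sphere, $\mc S=\Y(z)\Y(w)^{-1}/(z-w)$. Then $\mc W=\frac12\tr L^2$ and $[\mc S]=\Y'\Y^{-1}$, so \eqref{eq:genus} is the Jimbo--Miwa--Ueno form. In higher genus we take the right side of \eqref{eq:genus} as the definition of the tau form. Theorem \ref{thm:genus} shows that it is closed, and integrates it by a determinant, for poles of any type.

\section{Outlook and Discussion}

The two formulas have different strengths. The operator in Theorem \ref{thm:main} is trace class and acts on circles, but it is built from solutions of problems on the sphere. The kernel in Theorem \ref{thm:elem} needs no such solutions, but two of its traces are principal values. We have not found a single kernel that has both advantages for all formal types.

We have also left two questions untouched. The first is the evaluation of the minors of \eqref{eq:K} for irregular poles, where one hopes for an analogue of the Nekrasov sums of \cite{DDG}. The second is the dependence of the determinants on the monodromy data. Since \eqref{eq:widom} holds for arbitrary variations of the jump, it may serve to extend the results of \cite{DDG2,DDG3} to irregular singularities.

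\end{document}
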